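\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Billingsley's Theorem and Its Extensions via Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\e{\mathbb{E}\,}
\def\p{\mathbb{P}}
\def\eps{\varepsilon}
\def\vol{{\rm vol}\,}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Billingsley's theorem identifies the Poisson--Dirichlet process PD(1) as the
limit of the scaled logarithms of the prime factors of a random integer.
Arratia, Kochman and Miller showed that lower bounds on multi-intensities
force convergence to PD($\theta$). They deduced extensions of the theorem to
normed arithmetic semigroups and to integers with an atypical number of prime
factors.

We give a short proof of their criterion, with its hypotheses unchanged. The
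lower bounds control every term in the expansion of $(x_1+x_2+\cdots)^R$.
Since the whole expansion is at most 1, they are also upper bounds, and the
Stone--Weierstrass theorem completes the proof. The arithmetic theorems then
follow from a single lemma.
\end{abstract}

\section{Introduction}

In this paper we reprove the convergence criterion of Arratia, Kochman and
Miller \cite{AKM}, along with the extensions of Billingsley's theorem
\cite{Bil} that they derive from it.

For $\theta=1$ the criterion reads as follows. \emph{Let $A_n$ be random
multisets in $(0,1]$, each with sum at most $1$. Suppose that
$$
\liminf_{n\to\infty}\e|A_n\cap I_1|\cdots|A_n\cap I_k|
\ge\prod_{j=1}^k\log\frac{b_j}{a_j}
$$
whenever the $I_j=[a_j,b_j]\subset(0,1]$ are disjoint and
$b_1+\cdots+b_k<1$. Then the ranked elements of $A_n$ converge in
distribution to} PD(1).

Our method can be seen in the inequality
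$$
\sum_i x_i^2+\sum_{i\ne j}x_ix_j=\Big(\sum_i x_i\Big)^2\le1
$$
for the elements $x_i$ of $A_n$. The case $k=1$ of the hypothesis makes the
mean of the first sum asymptotically at least $\int_0^1y\,dy=\frac12$. The
case $k=2$ makes the mean of the second asymptotically at least the area of
the triangle $y_1,y_2>0$, $y_1+y_2<1$, which is also $\frac12$. So both means
tend to $\frac12$. Higher powers determine all joint moments of the power
sums $\sum x_i^r$ in the same way, and these moments determine the limit of
the ranked sequence.

After proving the criterion for all $\theta>0$ (Theorem~\ref{main}), we obtain
\begin{itemize}
\item Billingsley's theorem itself;
\item its extension to semigroups with linear or Bredikhin growth; and
\item its extensions to integers conditioned on $\Omega$ or on $\omega$.
\end{itemize}
All these statements are in \cite{AKM}. We use the same classical counting
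estimates as that paper, and none of its lemmas.

The proof in \cite{AKM}, following Donnelly and Grimmett \cite{DG}, lists the
elements in size-biased order. It compares that list with the GEM density by
means of a weak convergence criterion from \cite{AK}, and returns to ranked
order by a continuity theorem of Donnelly and Joyce \cite{DJ}. Later work
either quotes the criterion \cite{BR} or again uses size-biasing and sorting
\cite{EG,OAI}. Other routes to the case $\theta=1$ use inclusion--exclusion
\cite{Bil,Tao} or Dickman's theorem \cite{AK}. None of these steps is needed
here. The elements are never reordered, and the only estimate in the proof of
the criterion is a Riemann sum.

Our tools are not new. Testing against power sums is standard in the theory
of Kingman's partition structures \cite{Kin,EK}. Olshanski \cite{Ols} relates
their moments to correlation functions, and Guerder \cite{Gue} uses them for
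cycle lengths of random permutations. The terms of our expansion are
Kingman's sampling probabilities. The principle that total mass one turns
lower bounds into limits goes back to Scheff\'e, and it also underlies the
size-biased proofs. Our contribution is to apply it to the finitely many
terms of this expansion, where the hypothesis of \cite{AKM} can be used
directly.

\section{Probability Background}

\subsection{PD($\theta$) and Its Multi-Intensities}

Let $X_1>X_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with
intensity $m(dx)=\theta e^{-x}dx/x$. Their sum $Z$ has density
$z^{\theta-1}e^{-z}/\Gamma(\theta)$, and PD($\theta$) is the law of
$L=(X_1/Z,X_2/Z,\dots)$. This is Kingman's construction; see \cite{ABT} for
its equivalence with the descriptions used in \cite{AKM}.

Let $U_k$ be the open set of $y\in(0,1)^k$ with distinct coordinates and
$y_1+\cdots+y_k<1$. Write $\sum^{\ne}$ for a sum over $k$-tuples of distinct
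indices. Watterson's formula (\cite{Wat}; see also \cite[Theorem 2.1]{Han})
states that for Borel $f\ge0$,
\begin{equation}\label{wat}
\e\sum\nolimits^{\ne}f(L_{i_1},\dots,L_{i_k})=\int_{U_k}f\rho_k,
\qquad
\rho_k(y)=\frac{\theta^k(1-y_1-\cdots-y_k)^{\theta-1}}{y_1\cdots y_k}.
\end{equation}
For completeness we recall the computation. By the Mecke formula
\cite[Chapter 4]{LP}, the left side equals
$\int\e f\big(x/(Z+x_1+\cdots+x_k)\big)\,m(dx_1)\cdots m(dx_k)$.
Insert the density of $Z$ and substitute $x=uy$, $z=u(1-y_1-\cdots-y_k)$,
with Jacobian $u^k$. The integrand becomes
$f(y)\rho_k(y)\,u^{\theta-1}e^{-u}/\Gamma(\theta)$, and integrating over
$u>0$ gives \eqref{wat}.

\subsection{Power Sums and Weak Convergence}

Let $\nabla$ be the set of sequences $x_1\ge x_2\ge\cdots\ge0$ with
$T(x):=\sum x_i\le1$. It is a closed, hence compact, subset of
$[0,1]^{\mathbb N}$. Convergence in distribution in $\nabla$, written
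$\Rightarrow$, is the same as convergence of the finite-dimensional
distributions. Put $P_r(x)=\sum_i x_i^r$. The following fact is well known.

\begin{proposition}\label{sw}
Let $L(n)$ and $L$ be random points of $\nabla$. If $\e F(L(n))\to\e F(L)$
for every product $F=P_{r_1}\cdots P_{r_m}$ with all $r_j\ge2$, then
$L(n)\Rightarrow L$.
\end{proposition}

\begin{proof}
Since $x_i\le1/i$, the series $P_r$ converges uniformly for $r\ge2$, so it is
continuous. If $x$ and $x'$ first differ at index $j$, with $x_j>x_j'$, then
$P_r(x)-P_r(x')\ge x_j^r-(x_j')^{r-1}>0$ for large $r$. Thus the $P_r$
separate points. By the Stone--Weierstrass theorem, the products $F$ and the
constants span a dense subspace of $C(\nabla)$.
\end{proof}

\section{Convergence to PD($\theta$)}

\subsection{The Criterion}

Sums and cardinalities of multisets are taken with multiplicity. For a random
multiset $A_n$ in $(0,1]$ with sum at most 1, let $L(n)\in\nabla$ list its
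elements in nonincreasing order, followed by zeros if $A_n$ is finite. The
next result is Lemma~3 of \cite{AKM}; their Lemma~2 is the case $\theta=1$,
$\alpha=\beta=0$.

\begin{theorem}\label{main}
Let $\theta>0$, and let $\alpha,\beta$ be real with $\alpha+\beta=1-\theta$.
Let $A_n$ be random multisets in $(0,1]$, each with sum at most $1$ almost
surely. Suppose that for all $k\ge1$ and all disjoint intervals
$I_j=[a_j,b_j]\subset(0,1]$, $1\le j\le k$, with $a:=\sum a_j$ and
$b:=\sum b_j<1$,
\begin{equation}\label{hyp}
\liminf_{n\to\infty}\e\prod_{j=1}^k|A_n\cap I_j|\ \ge\
\frac{\theta^k}{(1-a)^\alpha(1-b)^\beta}\prod_{j=1}^k\frac{b_j-a_j}{b_j}.
\end{equation}
Then $L(n)\Rightarrow{\rm PD}(\theta)$. A fortiori, the same is true if each
$(b_j-a_j)/b_j$ is replaced by the larger quantity $\log(b_j/a_j)$.
\end{theorem}

\begin{proof}
Let $L$ have law PD($\theta$). For positive integers
$\lambda=(\lambda_1,\dots,\lambda_k)$ put
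$M_\lambda(x)=\sum^{\ne}x_{i_1}^{\lambda_1}\cdots x_{i_k}^{\lambda_k}$.

\medskip\noindent\emph{Lower bounds.} We first show that
\begin{equation}\label{low}
\liminf_{n\to\infty}\e M_\lambda(L(n))\ge\e M_\lambda(L).
\end{equation}
Every closed box $B=I_1\times\cdots\times I_k\subset U_k$ has disjoint sides
and $b<1$. Hence \eqref{hyp} applies to it, and $\prod|A_n\cap I_j|$ counts
the tuples of distinct indices with $(L_{i_1}(n),\dots,L_{i_k}(n))\in B$.
Call the right side of \eqref{hyp} $\ell(B)$. Since $\alpha+\beta=1-\theta$,
we have $\ell(B)/\vol B\to\rho_k(y)$ as the corners of $B$ tend to a point
$y\in U_k$.

For $0<h<1$, cut $\mathbb R^k$ into cells $c+[0,h)^k$, $c\in h\mathbb Z^k$.
The closed boxes $B_c=c+[0,h-h^2]^k$ are disjoint, and finitely many of them
lie in $U_k$. With $f(y)=y_1^{\lambda_1}\cdots y_k^{\lambda_k}$, it follows
that
$$
\liminf_{n\to\infty}\e M_\lambda(L(n))\ge\sum_{B_c\subset U_k}f(c)\,\ell(B_c).
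$$
This sum is the integral of the nonnegative step function that equals
$f(c)\ell(B_c)/h^k$ on the cell of $c$ if $B_c\subset U_k$, and 0 otherwise.
As $h\to0$, these functions tend to $f\rho_k$ at every point of $U_k$. So
Fatou's lemma and \eqref{wat} give \eqref{low}.

\medskip\noindent\emph{Upper bounds.} Let $F=P_{r_1}\cdots P_{r_m}$ and
$R=r_1+\cdots+r_m$. In the expansion
$$
T^R=\sum_{i_1,\dots,i_R}x_{i_1}\cdots x_{i_R},
$$
group the terms according to which indices are equal. There are finitely many
groups, and each sums to some $M_\lambda$. Now $F$ consists of the groups in
which the first $r_1$ indices agree, the next $r_2$ agree, and so on. Thus
\emph{both $F$ and $T^R-F$ are finite sums of functions $M_\lambda$}. Apply
\eqref{low} to both, using $T(L(n))\le1=T(L)$:
$$
\liminf\e F(L(n))\ge\e F(L),\qquad
\liminf\big(1-\e F(L(n))\big)\ge1-\e F(L).
$$
Hence $\e F(L(n))\to\e F(L)$, and Proposition~\ref{sw} applies.
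\end{proof}

\subsection{Characterization by Multi-Intensities}

In practice we verify \eqref{hyp} in the form
\begin{equation}\label{minform}
\liminf_{n\to\infty}\e\prod_{j=1}^k|A_n\cap I_j|\ \ge\
\theta^k\min_{a\le t\le b}(1-t)^{\theta-1}\prod_{j=1}^k\log\frac{b_j}{a_j}.
\end{equation}
This is the logarithmic version of \eqref{hyp}, with
$(\alpha,\beta)=(1-\theta,0)$ if $\theta\le1$ and
$(\alpha,\beta)=(0,1-\theta)$ if $\theta\ge1$.

\begin{corollary}
Let $A$ be a random multiset in $(0,1]$ with sum at most $1$ almost surely.
Its ranked sequence has law ${\rm PD}(\theta)$ if and only if
$\e\prod|A\cap I_j|=\int_B\rho_k$ for all $k$ and all closed boxes
$B=I_1\times\cdots\times I_k\subset U_k$.
\end{corollary}

\begin{proof}
Necessity is \eqref{wat}. For sufficiency, the constant sequence $A_n=A$
satisfies \eqref{minform}.
\end{proof}

\section{Billingsley's Original Theorem}

We give the passage from divisibility to \eqref{minform} once, in the
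generality needed later. A \emph{normed arithmetic semigroup} $\cS$ is a free
commutative monoid, whose generators are called primes, with a positive
multiplicative norm $|\cdot|$ such that each set $\{s:|s|\le x\}$ is finite.
Primes then have norm greater than 1. The basic example is the positive
integers.

Given a random $s\in\cS$ with $|s|\le n$, let $A_n$ be the multiset of
numbers $\log|p|/\log n$, where $p$ runs over the prime factors of $s$. Let
$L(n)$ be its ranked sequence. A repeated prime may be listed either once or
with its multiplicity: everything below holds under both conventions.

\begin{lemma}\label{div}
Let $\theta,\kappa>0$. Suppose that for all $0<u<v$,
\begin{equation}\label{M}
\sum_{n^u\le|p|\le n^v}\frac1{|p|}\to\kappa\log\frac vu .
\end{equation}
Suppose also that for each fixed $k\ge1$ and $0<\eps<1$,
\begin{equation}\label{D}
\p(d\mid s)\ge(1+o(1))\Big(\frac\theta\kappa\Big)^k\,
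\frac{(1-t)^{\theta-1}}{|d|},\qquad t:=\frac{\log|d|}{\log n},
\end{equation}
uniformly over products $d$ of $k$ distinct primes of norm at least $n^\eps$
for which $t\le1-\eps$. Then $L(n)\Rightarrow{\rm PD}(\theta)$.
\end{lemma}

\begin{proof}
The sum of $A_n$ is at most $\log|s|/\log n\le1$. Take intervals as in
Theorem~\ref{main}, and put $\eps=\min(a_1,\dots,a_k,1-b)$. Primes $p_j$ with
$n^{a_j}\le|p_j|\le n^{b_j}$ are distinct, so summing over all such tuples
gives
$$
\e\prod_{j=1}^k|A_n\cap I_j|\ge\sum\p(p_1\cdots p_k\mid s).
$$
In each term $a\le t\le b$. Inserting \eqref{D} and then \eqref{M} yields
\eqref{minform}.
\end{proof}

For the ordinary primes, \eqref{M} holds with $\kappa=1$ by Mertens' formula
$\sum_{p\le x}1/p=\log\log x+B+o(1)$.

\begin{theorem}
If $s$ is uniform on $\{1,\dots,n\}$, then $L(n)\Rightarrow{\rm PD}(1)$.
\end{theorem}

\begin{proof}
For $d\le n^{1-\eps}$ we have
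$\p(d\mid s)=\lfloor n/d\rfloor/n\ge(1-n^{-\eps})/d$, which is \eqref{D}.
\end{proof}

\section{Normed Arithmetic Semigroups}

\subsection{Growth Conditions}

Let $\nu(x)$ and $\pi(x)$ count the elements and the primes of $\cS$ with
norm at most $x$. Consider the following two conditions, in which
$A,\delta,\theta>0$:
\begin{itemize}
\item[(i)] $\nu(x)=Ax\,(1+O(x^{-\delta}))$, in which case we set $\theta=1$;
\item[(ii)] $\pi(x)=\theta\,\dfrac{x}{\log x}\,\big(1+O((\log x)^{-\delta})\big)$.
\end{itemize}
We quote one classical result for each. Under (i),
$\sum_{|p|\le x}1/|p|=\log\log x+B_\cS+o(1)$ for a constant $B_\cS$
\cite{Kno}. Under (ii), Bredikhin's theorem \cite[Section 2.5]{Pos} gives a
constant $A>0$ such that
\begin{equation}\label{growth}
\nu(x)\sim Ax(\log x)^{\theta-1}.
\end{equation}

\subsection{The Limit Theorem}

\begin{theorem}
Suppose that $\cS$ satisfies {\rm(i)} or {\rm(ii)}, and let $s$ be uniform on
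the elements of norm at most $n$. Then $L(n)\Rightarrow{\rm PD}(\theta)$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{div} with $\kappa=\theta$. Under (i), \eqref{M} follows
from the formula just quoted. Under (ii), partial summation shows that the
sum in \eqref{M} is
$\int_{n^u}^{n^v}\pi(x)x^{-2}dx+o(1)\to\theta\log(v/u)$.
In both cases \eqref{growth} holds. As $n/|d|\ge n^\eps$, we get, uniformly
in $d$,
$$
\p(d\mid s)=\frac{\nu(n/|d|)}{\nu(n)}\sim\frac{(1-t)^{\theta-1}}{|d|},
$$
which is \eqref{D}.
\end{proof}

\section{Integers with Atypically Many or Few Prime Factors}

\subsection{The Counting Formulas}

Let $\Omega(m)$ and $\omega(m)$ count the prime factors of $m$ with and
without multiplicity. Let $\nu_j(x)$ and $\nu_j^\circ(x)$ be the numbers of
$m\le x$ with $\Omega(m)=j$ and with $\omega(m)=j$, respectively. Put
$$
H_j(x)=\frac{x}{\log x}\,\frac{(\log\log x)^{j-1}}{(j-1)!}.
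$$
We use the formulas of Selberg and Delange \cite[Theorems II.6.4--6]{Ten} in
the following form. For each $\tau\in(0,\infty)$ there are positive constants
$c,c',C$ such that, whenever $x\to\infty$ and $j/\log\log x\to\tau$,
\begin{equation}\label{sel}
\nu_j^\circ(x)\sim c\,H_j(x),\qquad
\nu_j(x)\sim
\begin{cases}
c'H_j(x)&\text{if }\tau<2,\\
C\,2^{-j}x\log x&\text{if }\tau>2.
\end{cases}
\end{equation}

\subsection{Conditioning on $\Omega$ or $\omega$}

\begin{theorem}
Let $g=g(n)$ be integers with $g/\log\log n\to\tau\in(0,\infty)$.
\begin{itemize}
\item[\rm(a)] If $\tau\ne2$ and $s$ is uniform on $\{m\le n:\Omega(m)=g\}$,
then $L(n)\Rightarrow{\rm PD}(\min(\tau,2))$.
\item[\rm(b)] If $s$ is uniform on $\{m\le n:\omega(m)=g\}$, then
$L(n)\Rightarrow{\rm PD}(\tau)$.
\end{itemize}
\end{theorem}

\begin{proof}
We verify \eqref{D} with $\kappa=1$. Put $w=\log\log n$. Then
$\log\log(n/d)=w+\log(1-t)$, and $\log(1-t)$ is bounded. So \eqref{sel}
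applies both at $(x,j)=(n,g)$ and at $(n/d,\,g-k)$, with the same $\tau$.
It does so along any sequence of admissible $d$, hence uniformly in $d$.
Moreover, uniformly in $d$,
\begin{equation}\label{ratio}
\begin{aligned}
\frac{H_{g-k}(n/d)}{H_g(n)}
&=\frac{1}{d(1-t)}\cdot\frac{(g-1)\cdots(g-k)}{w^k}
\Big(1+\frac{\log(1-t)}{w}\Big)^{g-k-1}\\
&\sim\frac{\tau^k(1-t)^{\tau-1}}{d}.
\end{aligned}
\end{equation}

In case (a), $\p(d\mid s)=\nu_{g-k}(n/d)/\nu_g(n)$. For $\tau<2$ this is
asymptotic to \eqref{ratio}, and for $\tau>2$ it is asymptotic to
$2^k(1-t)/d$. These give \eqref{D} with $\theta=\tau$ and $\theta=2$,
respectively.

In case (b), $\omega(dm)=g$ whenever $\omega(m)=g-k$ and $m$ is coprime to
$d$. At most $kn^{1-\eps}/d$ integers $m\le n/d$ fail to be coprime to $d$.
Therefore
$$
\p(d\mid s)\ge\frac{\nu^\circ_{g-k}(n/d)}{\nu^\circ_g(n)}
-\frac{kn^{1-\eps}}{d\,\nu^\circ_g(n)}.
$$
The first term is asymptotic to \eqref{ratio}, which is at least a positive
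constant times $1/d$. The second is $o(1/d)$, because
$H_g(n)\ge(n/\log n)(w/g)^{g-1}\ge n(\log n)^{-O(1)}$. This gives \eqref{D}
with $\theta=\tau$.
\end{proof}

\section*{Keywords}
Poisson--Dirichlet process, Billingsley's theorem, multi-intensity, power
sums, arithmetic semigroup

\end{document}
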